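\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
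\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}

\title{Batalin-Vilkovisky formality for gravity,\\
  and its failure for Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For a large class of gauge theories in dimension $n\ge4$, with matter
  of spin at most one and arbitrary local interactions, the
  Batalin-Vilkovisky Lie algebra of local functionals is formal if and
  only if gravity is dynamical. In particular, general relativity is
  homotopy abelian, the Standard Model coupled to gravity is formal,
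  and Yang-Mills theory on Minkowski space is not formal.
\end{abstract}

\section{Introduction}

A solution $S$ of the classical master equation makes the space $\CF$
of local functionals of a field theory into a differential graded (dg)
Lie superalgebra. Its bracket, the antibracket, raises ghost number by
one, and its differential is
\begin{equation*}
  \s f = (S,f) .
\end{equation*}
The symmetries of the theory lie in $H^{-1}(\CF)$, its first-order
deformations in $H^0(\CF)$, and the obstructions to continuing them in
$H^1(\CF)$ \cite{BH}. We call $\CF$ \textbf{formal} if a chain of
quasi-isomorphisms of dg Lie superalgebras joins it to its cohomology,
and \textbf{homotopy abelian} if, moreover, the bracket on the
cohomology is zero. By the work of Goldman and Millson \cite{GM}, the
deformations of a formal theory are cut out by quadratic equations, and
those of a homotopy abelian theory are unobstructed.

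Getzler \cite{Getzler} posed the question of formality for field
theories, and showed that Chern-Simons theory with semisimple gauge
algebra is homotopy abelian. That theory has no propagating modes. In
this article, we answer the question for general relativity, for
Yang-Mills theory, and for their couplings to matter, in every
dimension $n\ge4$.

We consider a gauge field with compact Lie algebra $\g$, and a finite
collection of scalars, spinors and massive vector fields. The
Lagrangian is the sum of the usual kinetic terms and an arbitrary
invariant interaction, with any number of derivatives. It defines two
theories. In the \textbf{gravitational theory}, the metric is a field,
with the Einstein-Hilbert action. In the \textbf{flat theory}, it is
frozen at the Minkowski metric. In both, functionals are formal power
series in the fluctuations about the flat vacuum, with coefficients
polynomial in the spacetime coordinates. We make two assumptions.
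\begin{enumerate}
\item[(H1)] The centre $\z$ of $\g$ acts faithfully on the matter
  fields.
\item[(H2)] No $\g$-invariant scalar field is massless.
\end{enumerate}
They hold for pure gravity and for Yang-Mills theory with semisimple
$\g$. They also hold for the Standard Model, with any higher-order
interactions, expanded either about the symmetric point of the Higgs
potential or, in unitary gauge, about its minimum. Our main result
(Theorems \ref{formal} and \ref{nonformal}) is the following dichotomy.
\begin{quote}
  \emph{The gravitational theory is formal. If $\g\ne0$, the flat
    theory is not formal.}
\end{quote}

In the gravitational case, we determine $\CF$ up to weak equivalence.
Let $\h=\mathfrak{so}(1,n-1)\oplus\g$. The symmetries of the theory
form a compact Lie algebra $\kk$, which acts linearly on the matter
fields after a change of variables. Let $\CL$ be the $\kk$-module of
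invariant Lagrangians, modulo total derivatives and the field
equations. Let $\CC$ be the reduced cohomology of the Weil algebra of
$\h$, truncated at form degree $n$; it contains the Chern-Simons terms
and the chiral anomalies. Then $\CF$ is weakly equivalent to
\begin{equation}
  \label{model}
  \CN = H^*(\h) \otimes \bigl( \kk[1] \oplus \CL \bigr) \ \oplus\ \CC ,
\end{equation}
with zero differential. The bracket is formed from the product of
$H^*(\h)$ and the actions of $\kk$ on itself and on $\CL$, and $\CC$ is
central. In particular, a gravitational theory without continuous
global symmetries, such as general relativity, is homotopy abelian.

The cohomology groups of these theories were calculated by Barnich,
Brandt and Henneaux \cite{BBH95,BBH}, following Brandt, Dragon and
Kreuzer \cite{BDK}. Their answer takes as input the conserved currents
of the theory. In dimension four, generalized symmetries were
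classified by Anderson and Torre \cite{AT} for the vacuum Einstein
equations, and by Pohjanpelto \cite{Pohjanpelto} for the Yang-Mills
equations. Up to the choice of function space, the case of pure gravity
in dimension four may be deduced by combining \cite{BBH95} with
\cite{AT}. We add three things: the classification of the currents of
the gravitational theory in all dimensions and for all interactions,
the calculation of the higher brackets in the presence of symmetries,
and the failure of formality without gravity.

In Section 3, we calculate the conservation laws of free fields by
applying the acyclicity lemma of Peskine and Szpiro \cite{PS} in
momentum space. The underlying kinematics is that of Coleman and
Mandula \cite{CM}. In Section 4, we pass to the interacting theory, and
linearize its symmetries in the manner of Coleman, Wess and Zumino
\cite{CWZ}. In Section 5, we construct an
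$L_\infty$-quasi-isomorphism from $\CN$ to $\CF$. Gravity is a
covariant field theory in the sense of \cite{Getzler}, which reduces
the calculation of cohomology to a single point of spacetime. The
morphism is obtained by coupling $\kk$ to a connection, as in the
treatments of Noether's theorem in \cite{BHW,CG}, except that our
connection is a composite field. In Section 6, we show that the
couplings of the flat theory to curved metrics obstruct formality. The
obstruction is detected by the two-photon spectral function of the
stress tensor. An appendix contains two facts from invariant theory.

We do not treat curved vacua, $p$-form gauge fields or gravitini, and
the cosmological and Chern-Simons terms enter only as deformations. We
do not know to what extent (H1) and (H2) are necessary.

\section{Gauge theories with and without gravity}

Let $t^\mu$ be the coordinates of $\R^n$, $n\ge4$, and fix an invariant
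inner product on $\g$. The fields are a frame $e^a=e^a_\mu dt^\mu$, a
$\g$-connection $A$ with curvature $F$, and matter fields $\phi$. The
matter fields are scalars, spinors (of odd parity) and massive vectors.
Their free Lagrangian is a sum of Klein-Gordon, Dirac and Proca terms,
with positive kinetic energy, and is invariant under a representation
$\rho$ of $\g$.

Let $\uu$ be the Lie algebra of constant linear transformations of the
matter fields that commute with $\h$ and preserve their free
Lagrangian. It preserves a positive-definite form, so all of its
subalgebras are compact and act semisimply. Its centre contains
$\rho(\z)$.

Let $\bA$ be the $\h$-connection formed from the Levi-Civita connection
and $A$, with covariant derivative $\nabla$ and curvature $\CR$. A
\textbf{tensor} is a polynomial in the frame components of $\CR$,
$\phi$ and their covariant derivatives. The algebra of tensors is
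freely generated by suitably symmetrized covariant derivatives of $\CR$
and $\phi$ (see \cite{Brandt}). We call the degree in these generators
the \textbf{order}, and denote by $\CT$ the algebra of series with one
term of each order. The invariant forms
\begin{equation*}
  \Om_\CT = \bigl( \Lambda[e] \otimes \CT \bigr)^\h
\end{equation*}
are a complex, with differential $d=e^a\nabla_a$. Our Lagrangian is an
element
\begin{equation*}
  L = L_{\mathrm{kin}} + \sum_{N\ge3} L_N \in \Om^n_\CT .
\end{equation*}
Here, $L_{\mathrm{kin}}$ is the sum of the Einstein-Hilbert, Yang-Mills
and minimally coupled matter Lagrangians, and $L_N$ is arbitrary of
order $N$.

The gravitational theory has a ghost $\xi^\mu$ for diffeomorphisms and
a ghost $C$ with values in $\h$. In the flat theory, we set
$e^a=dt^a$, and retain only the $\g$-component of $C$. In either case,
let $\Phi$ stand for the fields and ghosts, $\Phi^+$ for their
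antifields, and $Q$ for the usual BRST vector field. The action is
\begin{equation}
  \label{action}
  S = \tint L + \tint \Phi^+ Q\Phi .
\end{equation}
For any functional of this shape, the master equation is equivalent to
the two equations $Q^2=0$ and $Q\tint L=0$.

Let $\CA_\circ$ be the algebra of series, with one polynomial of each
degree, in the jets of $e^a_\mu-\delta^a_\mu$, the other fields, the
ghosts and the antifields. We also call this degree the order; the two
filtrations by order agree on $\CT$. Define $\CA$ in the same way, with
coefficients in $\R[t]$. The space of local functionals is
\begin{equation*}
  \CF = \CA \Bigm/ \sum_\mu \p_\mu\CA = \prod_{N\ge1} \CF_N .
\end{equation*}
The differential on $\CF$ is induced by the Hamiltonian vector field of
$S$, also denoted $\s$. We have $\s=\s_0+\s_1+\dots$, where $\s_i$
raises the order by $i$. We often use the fact that a morphism of
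complete filtered complexes is a quasi-isomorphism if the associated
graded morphism is. Signs that play no role are written $\pm$.

Let $E$ be the span of the jet coordinates, with differential $\s_0$.
It is a complex of finitely generated free modules over
$\D=\R[\p_1,\dots,\p_n]$, in degrees $-2$ to $1$. For a complex
momentum $p$, let $E(p)$ be the finite-dimensional complex obtained by
substituting $p_\mu$ for $\p_\mu$. We use two standard properties of
the linearized equations.
\begin{enumerate}
\item[(E1)] The module $\pp^*=H^1(E)$ has the undifferentiated ghosts
  as a basis. Thus, $\pp$ is the sum of $\g$ and, in the gravitational
  theory, the Poincar\'e algebra. The module $M=H^0(E)$ is the space of
  linearized tensors of order one, modulo the linearized field
  equations.
\item[(E2)] If $p\ne0$, the cohomology of $E(p)$ lies in degrees $-1$
  and $0$, and vanishes unless $p$ lies on one of finitely many
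  quadrics $p^2=\mathrm{const}$, the \textbf{mass shells}. The space
  $H^0(E(p))$ is dual to the space of polarizations of plane waves
  modulo gauge transformations.
\end{enumerate}

\section{Free field theories}

The following is a form of the acyclicity lemma \cite{PS}.

\begin{lemma}
  \label{acyclic}
  Let $Y$ be a bounded complex of finitely generated free modules over
  a polynomial ring, with lowest non-zero cohomology $H^k(Y)$. Let
  $\qq$ be an associated prime of $H^k(Y)$, with codimension $c$ and
  residue field $\kappa$. Then $H^{k-c}(Y\otimes\kappa)\ne0$.
\end{lemma}
\begin{proof}
  The local ring at $\qq$ is regular of dimension $c$, so
  $\RHom(\kappa,Y_\qq)\simeq(Y\otimes\kappa)[-c]$. The cohomology of
  the left-hand side in degree $k$ is
  $\Hom(\kappa,H^k(Y)_\qq)\ne0$.
\end{proof}

Let $Y_N=E^{\otimes N}\otimes_\D\R$, where $\D$ acts on the tensor
power by the Leibniz rule. The free functionals of order $N$ with
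constant coefficients are a direct summand of $Y_N$.

\begin{proposition}
  \label{depth}
  In both the gravitational and the flat theories, the following hold.
  \begin{enumerate}
  \item[1)] $H^k(E)=0$ for $k<0$.
  \item[2)] If $N\ge3$, then $H^k(Y_N)=0$ for $k<0$.
  \item[3)] $H^k(Y_2)=0$ for $k<-1$, and $H^{-1}(Y_2)$ embeds in
    $\bigoplus_\qq\End(M_\qq)$, where $\qq$ ranges over the mass
    shells.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Extend scalars to $\mathbb{C}$. The cohomology of $E(p)$ vanishes for
  generic $p$. It lies in degrees at least $-1$ if $p\ne0$, and at
  least $-2$ if $p=0$. Lemma~\ref{acyclic} gives 1).

  Let $N\ge2$. The complex $Y_N$ is free over the ring of polynomials
  on
  \begin{equation*}
    Z_N = \{ p_1+\dots+p_N=0 \} ,
  \end{equation*}
  with fibres $E(p_1)\otimes\dots\otimes E(p_N)$. Let $H^k(Y_N)$ be its
  lowest non-zero cohomology, and let $V\subset Z_N$ be the subvariety
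  of an associated prime, of codimension $c$. Suppose that $b$ of the
  momenta vanish identically on $V$, while the other $a=N-b$ do not. By
  Lemma~\ref{acyclic} and (E2), these $a$ momenta lie on mass shells,
  and
  \begin{equation*}
    k \ge c-a-2b .
  \end{equation*}

  Suppose that $a\ge3$. On the part of $Z_a$ where no momentum
  vanishes, the functions $p_i^2$ have independent differentials,
  except where all of the $p_i$ are proportional. That locus has
  codimension $(a-2)(n-1)\ge a$. Hence $c\ge nb+a$, and $k\ge0$. If
  $a=2$, then $c\ge nb+1$, and $k\ge(n-2)b-1$. The case $a=1$ cannot
  occur. If $a=0$, then $c=n(N-1)$, and $k\ge(n-2)N-n\ge0$.

  Thus, $k$ is negative only if $N=2$, $k=-1$ and $V$ is a mass shell.
  In particular, $H^{-1}(Y_2)$ embeds in the sum of its localizations
  at the mass shells. The pairing of fields with antifields identifies
  $H^{-1}(Y_2)$ with $H^0(\Hom_\D(E,E))$. Since $E_\qq$ is a free
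  resolution of $M_\qq$, the localization at $\qq$ is $\End(M_\qq)$.
\end{proof}

From here to the end of Section 5, we consider the gravitational
theory. Let
\begin{equation*}
  \Om_0 = \bigl( \Lambda[e] \otimes \Sym M \bigr)^\h
\end{equation*}
be the complex of invariant forms of the free theory, with differential
$e^a\p_a$. It is graded by order, and by the number of matter fields.
Let $I=\Sym(\h^*)^\h$, graded by twice the polynomial degree. An
element $f\in I^r$ determines a closed $r$-form $f(\CR)$, its
\textbf{characteristic form}.

\begin{proposition}
  \label{free}
  If $r<n$, then $H^r(\Om_0)$ is the direct sum of
  \begin{enumerate}
  \item[1)] a copy of $I^r$, consisting of the characteristic forms;
  \item[2)] when $r=n-2$, a copy of $\z$, consisting of the forms
    $*F_a$, $a\in\z$;
  \item[3)] when $r=n-1$, a copy of $\uu$, consisting of the Noether
    currents of the matter fields.
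  \end{enumerate}
  The characteristic forms also embed $I^n$ in $H^n(\Om_0)$.
\end{proposition}
\begin{proof}
  The part of $\Om_0$ without matter fields is graded by the number of
  derivatives applied to the curvature, and the differential raises
  this number. Hence a characteristic form is exact only if it is zero.
  By Lemma~\ref{independent}, $I^{\le n}$ embeds in $H^*(\Om_0)$.

  The invariant forms of order zero are $1$ and the volume form. By the
  field equations and Bianchi identities, those of order one are
  spanned by $\phi$, $d\phi$, $F_a$ and their Hodge duals, where $\phi$
  is a $\g$-invariant scalar or massive vector, and $a\in\z$. By (H2),
  the forms involving $\phi$ cancel in pairs:
  $\phi\mapsto d\phi$ and $*d\phi\mapsto\pm m^2{*\phi}$. This settles
  orders zero and one.

  Let $N\ge2$. Extend $E$ to a complex $\tilde E=E\oplus\pp^*[-2]$, by
  means of the projection $E^1\to\pp^*$. Its only cohomology is $M$, so
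  we may replace $M$ by $\tilde E$ in the definition of $\Om_0$. Filter
  the resulting complex by the number $b$ of factors from $\pp^*$. In
  order $N$, the graded pieces are the invariants in
  \begin{equation}
    \label{piece}
    \Lambda[e] \otimes \Sym^aE \otimes \Sym^b\bigl( \pp^*[-2] \bigr) ,
    \qquad a+b=N .
  \end{equation}
  If $a\ge1$, the $\D$-module $\Sym^aE$ is free, so its Koszul complex
  is exact below form degree $n$. The module $\Sym^b\pp^*$ has a finite
  filtration with trivial quotients. It follows that the cohomology of
  \eqref{piece} in degree $r$ vanishes if $H^{r-n-2b}(Y_a)=0$. Since
  $Y_1=E(0)$ lies in degrees at least $-2$, Proposition~\ref{depth}
  shows that the pieces with $a,b\ge1$ have no cohomology in degree
  $r<n$.

  Let $\mathsf{W}_N$ be the subcomplex with $a=0$. For $r<n$, we obtain
  an exact sequence
  \begin{equation}
    \label{exact}
    H^r(\mathsf{W}_N) \longrightarrow H^r(\Om_0)_N \longrightarrow
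    H^{r-n}(Y_N) .
  \end{equation}
  Let $U$ be the copy of the ghost $C$ in $\pp^*[-2]$. By
  Lemma~\ref{koszul}, $H^r(\mathsf{W}_N)$ is spanned by the elements
  $f(U)$, $f\in I^r$. The total differential of the linearization of
  $C+\bA$ is $\pm U\pm\CR$, so the image of $f(U)$ is the class of
  $\pm f(\CR)$. By Proposition~\ref{depth}, the last term of
  \eqref{exact} vanishes unless $N=2$ and $r=n-1$.

  In this remaining case, a bilinear current is sent to its Noether
  symmetry, a Lorentz-invariant linear operator $X(p)$. By
  Proposition~\ref{depth}, the class of $X$ is determined by its effect
  on plane waves modulo gauge transformations. This effect commutes
  with the stabilizer of the momentum. The polarization spaces of
  fields with different spins have no common constituent, so $X$ does
  not mix fields of different mass or spin.

  A current bilinear in $\CR$ and its derivatives contains at least two
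  derivatives of the potentials. Its symmetry $X(p)$ is therefore a sum
  of terms homogeneous of positive degree in $p$. A boost rescales a
  null momentum, and acts trivially on the polarizations of the photon
  and graviton. Hence these terms act as zero.

  On the matter fields, $X(p)$ is a polynomial in $p^2$, and in
  $\gamma^\mu p_\mu$ for spinors or $p\otimes p$ for vectors. The field
  equations reduce it to a constant matrix $k$ commuting with $\h$:
  we have $X=k+X'K$, where $K$ is the kinetic operator and $X'$ is a
  polynomial. Invariance of the action says that
  $XK^{-1}+K^{-1}X^\dagger=0$, so $kK^{-1}+K^{-1}k^\dagger$ is a
  polynomial. For scalars and spinors, it tends to zero at infinity,
  and so vanishes. For vectors, its residues on the mass shells show
  that $k$ is antisymmetric and commutes with the mass matrix. Thus,
  $k\in\uu$. Conversely, each $k\in\uu$ has a Noether current in
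  $\Om_0$, whose image in \eqref{exact} is non-zero if $k\ne0$.
\end{proof}

\section{Conservation laws in the presence of gravity}

Let $\delta$ be the Koszul-Tate differential, the part of $\s$ that
lowers the antifield number. By Proposition~\ref{depth}, its linear
part is acyclic in positive antifield number, and hence so is $\delta$.
Its homology is the quotient $\overline{\CA}$ of $\CA_\circ$ by the
antifields and the field equations. It follows that the associated
graded complex of $(\overline{\CA},\s)$ is the symmetric algebra of
\begin{equation}
  \label{onshell}
  E^0/\s_0E^{-1} \longrightarrow E^1 ,
\end{equation}
and that the projection $\CA_\circ\to\overline{\CA}$ is a
quasi-isomorphism.

Let $\CO$ be the image of $\CT$ in $\overline{\CA}$. The field
equations and their covariant derivatives lie in $\CT$, and their
linear terms are the linearized equations. Hence the associated graded
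algebra of $\CO$ is $\Sym M$. The complex of invariant forms on shell
\begin{equation*}
  \Om = \bigl( \Lambda[e] \otimes \CO \bigr)^\h
\end{equation*}
is complete, and its associated graded complex is $\Om_0$. To calculate
its cohomology, we first put the Lagrangian in a normal form.

\begin{proposition}
  \label{normal}
  After applying an automorphism of the graded Lie superalgebra $\CF$,
  we may suppose that there are subalgebras
  $\uu=\uu_2\supset\uu_3\supset\cdots$ such that, for all $N\ge3$,
  \begin{enumerate}
  \item[1)] $L_N$ is invariant under $\uu_N$;
  \item[2)] if $k\in\uu_{N-1}\setminus\uu_N$, the class of $k\cdot L_N$
    in $H^n(\Om_0)$ is non-zero.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Suppose that this has been achieved below order $N$. Let $\uu_N$ be
  the stabilizer in $\uu_{N-1}$ of the class $[L_N]\in H^n(\Om_0)$, so
  that 2) holds. Since $\uu_N$ acts semisimply, the projection $L_N'$
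  of $L_N$ to the invariants has the same class. Integrating by parts,
  and using the semisimplicity of the action of $\h$, we may write
  \begin{equation*}
    L_N - L'_N = d\beta + \sum_i X^i \mathsf{E}_i +
    (\text{terms of order}>N) .
  \end{equation*}
  Here, $\beta\in\Om_\CT^{n-1}$, the $\mathsf{E}_i$ are the
  Euler-Lagrange expressions of $L$, and the $X^i$ are tensors of order
  $N-1$ that transform as variations of the fields $e$, $A$ and $\phi$.

  The evolutionary vector field $X$ with these components commutes with
  $Q$, and raises the order by at least $N-2\ge1$. The automorphism
  $\exp\bigl(\pm\ad\tint\Phi^+X\bigr)$ therefore fixes
  $\tint\Phi^+Q\Phi$. It carries $\tint L$ to the integral of an
  invariant Lagrangian that agrees with $L$ below order $N$ and equals
  $L_N'$ in order $N$. The composition of these automorphisms over all
  $N$ converges in the filtration by order.
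\end{proof}

Assume from now on that $L$ is in this normal form. It is invariant
under $\uu_\infty=\bigcap\uu_N$, which contains $\rho(\z)$ in its
centre. Let $\kk$ be an ideal of $\uu_\infty$ complementary to
$\rho(\z)$.

Let $B$ be a one-form with values in $\uu$. For $\ell\in\Om_\CT^n$,
write $\ell(\nabla+B)$ for the result of replacing $\nabla$ by
$\nabla+B$ in the symmetrized derivatives of the matter fields. Define
the current $j_k\in\Om_\CT^{n-1}$, $k\in\uu$, to be the coefficient of
the $k$-component of $B$ in the linear term of $L(\nabla+B)$, after
integration by parts. Its term of order two is the Noether current of
Proposition~\ref{free}. Varying the matter fields by $k$, with a
parameter depending on $t$, gives the identity
\begin{equation}
  \label{noether}
  dj_k = \pm k\cdot L \quad\text{in $\Om$.}
\end{equation}

\begin{proposition}
  \label{currents}
  There are $\kk$-submodules $\CL_N\subset\Om^n_\CT$, homogeneous of
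  order $N\ge0$, such that the map
  \begin{equation*}
    I^{\le n} \oplus \kk \oplus \CL \longrightarrow H^*(\Om) , \qquad
    (f,k,\ell) \longmapsto f(\CR) + j_k + \ell ,
  \end{equation*}
  is an isomorphism, where $\CL=\prod_N\CL_N$.
\end{proposition}
\begin{proof}
  Consider the spectral sequence of the filtration by order. Its first
  page is $H^*(\Om_0)$, which is given in degrees less than $n$ by
  Proposition~\ref{free}. The characteristic forms are closed. The
  field equation for the central part of $A$ gives
  $d_1(*F_a)=\pm j_{\rho(a)}$, and by (H1) this differential is
  injective on $\z$.

  The only other classes that can have non-zero differential are the
  $j_k$, which have order two. Let $k\in\uu_{N-1}\setminus\uu_N$. By
  \eqref{noether}, $j_k$ survives to the page $N-2$, where
  \begin{equation*}
    d_{N-2} \, j_k = \pm [k\cdot L_N] .
  \end{equation*}
  The earlier differentials into degree $n$ land in order less than
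  $N$, so this class is non-zero by Proposition~\ref{normal}. If
  $k\in\uu_\infty$, then $j_k$ is closed. The spectral sequence
  therefore degenerates at a finite page, and converges. In degrees
  less than $n$, its limit is $I^{<n}\oplus\uu_\infty/\rho(\z)$.

  Every term of $k\cdot L_N$ contains a matter field, so $I^n$ embeds
  in the limit in degree $n$. The quotient of the limit by $I^n$, in
  order $N$, is a quotient of the semisimple $\kk$-module of forms in
  $\Om^n_\CT$ of order $N$. Let $\CL_N$ be the image of a splitting.
\end{proof}

\section{The formality of the gravitational theory}

The first two lemmas of this section adapt the method of
\cite{BDK,BBH95,Brandt} to our function spaces. The undifferentiated
ghost $\xi$ enters $S$ only through the term
$\tint\xi^\mu\Phi^+\p_\mu\Phi$, so
\begin{equation}
  \label{covariant}
  \Bigl[ \s , \frac{\p}{\p\xi^\mu} \Bigr] = \p_\mu
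  \quad\text{on $\CA_\circ$.}
\end{equation}
This is the covariance of \cite[Section 3]{Getzler}, with
$G_\mu=\xi^+_\mu$. Define
\begin{equation*}
  \Gamma a = \int \frac{\p}{\p\xi^1} \cdots \frac{\p}{\p\xi^n} \, a .
\end{equation*}

\begin{lemma}
  \label{Gamma}
  The map $\Gamma:\CA_\circ/\R\to\CF$ is a quasi-isomorphism of degree
  $-n$.
\end{lemma}
\begin{proof}
  Let $\FF=\Lambda[dt]\otimes\CA$ be the variational complex, with
  differential $d+\s$. The algebraic Poincar\'e lemma
  \cite[Theorem 5.56]{Olver}, applied in each order, shows that
  $\tint:\FF/\R\to\CF$ is a quasi-isomorphism of degree $-n$. Let $d_t$
  be the part of $d$ that differentiates the coefficients in $\R[t]$.
  By \eqref{covariant}, the substitution $\xi\mapsto\xi+dt$ intertwines
  $d_t+\s$ with $d+\s$. By the Poincar\'e lemma for polynomial forms,
  the inclusion of $\CA_\circ$ in $(\FF,d_t+\s)$ is a
  quasi-isomorphism. The composite of these three maps is
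  $\pm\Gamma$.
\end{proof}

Write $\s=\mathrm{L}_\xi+\s'$ on the fields, on $C$ and on $\phi^+$,
where $\mathrm{L}_\xi$ is the Lie derivative. The superconnection
$C+\bA$ satisfies
\begin{equation}
  \label{russian}
  (\s'+d)(C+\bA) + \half [C+\bA,C+\bA] = \CR .
\end{equation}
Given a differential form $\alpha$ built naturally from these
variables, let $\hat\alpha\in\CA_\circ$ be obtained by substituting
$\xi^\mu$ for $dt^\mu$. Cartan's formula shows that this substitution
takes $(\s'+d)\alpha$ to $\s\hat\alpha$. The functional
$\Gamma\hat\alpha$ is, up to sign, the integral of the $n$-form
component of $\alpha$.

Identify $H^*(\h)$ with the algebra of invariant cochains. Let
$\underline{W}$ be the quotient of the Weil algebra of $\h$ by the
ideal generated by the polynomials in the curvature of form degree
greater than $n$. To $w\in\underline{W}$, $\theta\in H^*(\h)$,
$k\in\kk$ and $\ell\in\CL$, we associate the forms
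\begin{equation}
  \label{forms}
  w(C+\bA,\CR) , \qquad
  \theta(C+\bA) \bigl( j_k \pm \phi^+k\phi \bigr) , \qquad
  \theta(C+\bA) \, \ell .
\end{equation}
The antifield $\phi^+$ is regarded as an $n$-form, and the sign is
chosen so that $j_k\pm\phi^+k\phi$ is closed under $\s'+d$; this is
Noether's theorem. By \eqref{russian}, the first assignment is a chain
map, and
\begin{equation}
  \label{two}
  (\s'+d) \, \theta(C+\bA) \ \text{is a sum of forms of degree at least
    two.}
\end{equation}
Hence the second and third forms are closed.

\begin{lemma}
  \label{cohomology}
  Substitution of $\xi$ for $dt$ in \eqref{forms} defines a
  quasi-isomorphism
  \begin{equation*}
    \underline{W} \oplus H^*(\h) \otimes \bigl( \kk[1-n] \oplus \CL[-n]
    \bigr) \longrightarrow \CA_\circ .
  \end{equation*}
\end{lemma}
\begin{proof}
  It suffices to prove this after projecting to $\overline{\CA}$. The
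  image lies in the closed subalgebra $\CK\subset\overline{\CA}$
  generated by $\CO$, $\hat e^a$ and $\hat C=C+\hat\bA$. This is a
  subcomplex, since for $f\in\CO$ we have
  \begin{equation*}
    \s\hat C = \hat\CR - \half[\hat C,\hat C] , \qquad
    \s\hat e = -\hat C\cdot\hat e , \qquad
    \s f = \hat e^a\nabla_af - \hat C\cdot f .
  \end{equation*}
  By (E1), the linear terms of the generators of $\CK$ represent the
  cohomology of \eqref{onshell}. Thus, the inclusion
  $\CK\to\overline{\CA}$ is a quasi-isomorphism.

  Filter $\CK$ by the degree in $\hat e$. The associated graded complex
  is the Chevalley-Eilenberg complex of $\h$ with coefficients in
  $\Lambda[e]\otimes\CO$, which is a product of semisimple modules. The
  first page of the spectral sequence is therefore $H^*(\h)\otimes\Om$,
  and the second is $H^*(\h)\otimes H^*(\Om)$. Filter $\underline{W}$
  by the form degree of the curvature, and place $\kk$ and $\CL$ in
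  filtration $n-1$ and $n$. The second page for the source of our map
  is $H^*(\h)\otimes(I^{\le n}\oplus\kk\oplus\CL)$. By
  Proposition~\ref{currents}, the map is an isomorphism on this page.
  Both filtrations are finite.
\end{proof}

Let $\CC^k=H^{k+n}(\underline{W}/\R)$, and choose cocycles representing
its elements. Since the Weil algebra is acyclic, $\CC^k=0$ for $k<0$,
and $\CC^0\cong I^{n+1}$. Define $\CN$ by \eqref{model}, with non-zero
brackets
\begin{equation*}
  ( \theta\otimes k , \theta'\otimes k' ) =
  \pm \theta\theta'\otimes[k,k'] , \qquad
  ( \theta\otimes k , \theta'\otimes\ell ) =
  \pm \theta\theta'\otimes k\cdot\ell ,
\end{equation*}
where the signs are given by the Koszul rule. By Lemmas \ref{Gamma} and
\ref{cohomology}, the integrals of the forms \eqref{forms} define a
quasi-isomorphism of complexes $\CN\to\CF$. It need not preserve
brackets, but we now extend it to an $L_\infty$-morphism.

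\begin{theorem}
  \label{formal}
  Assume (H1) and (H2). The dg Lie superalgebra $\CF$ of the
  gravitational theory is weakly equivalent to $\CN$. In particular, it
  is formal, and it is homotopy abelian if $\kk=0$.
\end{theorem}
\begin{proof}
  An $L_\infty$-morphism $\CN\to\CF$ is the same as a map on
  Maurer-Cartan elements with coefficients in nilpotent commutative dg
  algebras $(\mm,d_\mm)$, natural in $\mm$. If its linear term is a
  quasi-isomorphism, the two algebras are weakly equivalent (see
  \cite[Section 4]{Kontsevich}).

  A Maurer-Cartan element of $\mm\otimes\CN$ has components $x$, $y$
  and $z$ in $H^*(\h)\otimes\kk$, $H^*(\h)\otimes\CL$ and $\CC$
  respectively, satisfying
  \begin{equation}
    \label{MC}
    d_\mm x + \half[x,x] = 0 , \qquad d_\mm y + x\cdot y = 0 , \qquad
    d_\mm z = 0 .
  \end{equation}
  Let $\gamma$ and $B$ be the zero-form and one-form components of
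  $x(C+\bA)$. They take values in $\mm\otimes\kk$. Evaluate \eqref{MC}
  on $C+\bA$. By \eqref{two}, the components of form degree zero and
  one give
  \begin{align*}
    (d_\mm+\s') \, \gamma &= -\half[\gamma,\gamma] , \\
    (d_\mm+\s') \, B &= -d\gamma - [B,\gamma] , \\
    (d_\mm+\s') \, y(C) &= -\gamma\cdot y(C) .
  \end{align*}
  These are the BRST transformations of a ghost, a connection and an
  $\CL$-valued scalar field, for the gauge algebra $\kk$.

  Let $Q'$ be obtained from $Q$ by adding $-\gamma\cdot\phi$ to
  $Q\phi$. The composite fields $\gamma$, $B$ and $y(C)$ do not depend
  on the matter fields, so the above formulas are unaffected by this
  change. Since $\kk$ commutes with $\h$, the first of them implies
  that $(d_\mm+Q')^2=0$. The second implies that the derivatives of the
  matter fields with respect to $\nabla+B$ transform covariantly under
  $d_\mm+Q'$. Now $L$ is $\kk$-invariant, and $\CL$ is a
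  $\kk$-submodule of $\Om^n_\CT$. Hence the functionals
  $\tint L(\nabla+B)$ and $\tint y(C)(\nabla+B)$ are annihilated by
  $d_\mm+Q'$. So is $\tint z(C+\bA,\CR)$, which does not contain the
  matter fields. It follows that
  \begin{equation*}
    S' = \tint \bigl( L + y(C) \bigr)(\nabla+B) + \tint z(C+\bA,\CR)
    + \tint \Phi^+Q'\Phi
  \end{equation*}
  satisfies $d_\mm S'+\half(S',S')=0$. In other words, $S'-S$ is a
  Maurer-Cartan element of $\mm\otimes\CF$.

  This construction is natural in $\mm$. By the definition of $j_k$,
  its linear term is given, up to signs, by the integrals of the forms
  \eqref{forms}, and so is a quasi-isomorphism.
\end{proof}

In the absence of matter, $\kk=0$, and we obtain the following result.

\begin{corollary}
  General relativity, and Einstein-Yang-Mills theory with semisimple
  gauge algebra, are homotopy abelian in every dimension $n\ge4$. Their
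  Batalin-Vilkovisky cohomology vanishes in negative degrees; in
  particular, they have no non-trivial local symmetries.
\end{corollary}

Since $H^1(\h)=\z^*$, the theorem also determines the deformations of
the gravitational theory to all orders.

\begin{corollary}
  The deformation functor of the gravitational theory is that of the
  quadratic cone
  \begin{equation*}
    \bigl\{ (x,y,z) \in (\z^*\otimes\kk) \times \CL \times I^{n+1}
    \bigm| [x,x]=0 ,\ x\cdot y=0 \bigr\} ,
  \end{equation*}
  modulo the action of $\exp\kk$. If $\g$ is semisimple, it is
  unobstructed.
\end{corollary}

Here, $x$ changes the abelian charges of the matter fields, $y$ changes
the Lagrangian, and $z$ adds a Chern-Simons term.

\section{The failure of formality for the flat theory}

In this section, $\CF$ is the dg Lie superalgebra of the flat theory.
We only need the hypothesis (H1). The functionals
$\tint\Phi^+\p_\mu\Phi$ are commuting cocycles of degree $-1$, which
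generate the translations. They act on $\CF$ by $\pm\p/\p t^\mu$,
making it into a complex of $\D$-modules. For each $N\ge1$, the
component of order $N$ of $\CA_\circ$ is a direct summand of a free
$\D$-module. Hence, in each degree, $\CF_N$ is a direct summand of a
direct sum of copies of $\R[t]$.

\begin{lemma}
  \label{vanish}
  $H^k(\CF)=0$ for $k\le-2$.
\end{lemma}
\begin{proof}
  The module $\R[t]$ is an increasing union of successive extensions of
  the trivial module. Proposition~\ref{depth} therefore shows that
  $H^k(\CF_N,\s_0)=0$ for $N\ge2$ and $k\le-2$. By completeness, it
  suffices to show that a cocycle of degree $k\le-2$ has no term of
  order one.

  Such a term has the form $\tint\langle a,C^+\rangle$, where $a\in\g$
  is constant. The quadratic functional
  $\s_1\tint\langle a,C^+\rangle$ generates the constant gauge
  transformation $a$. It must be $\s_0$-exact, so $a$ acts trivially on
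  $M$. Thus, $\ad(a)=0$ and $\rho(a)=0$, and $a=0$ by (H1).
\end{proof}

\begin{lemma}
  \label{section}
  If $\CF$ is formal, there is a $\D$-linear map
  $\sigma:H^0(\CF)\to\CF^0$ that takes each class to a cocycle
  representing it.
\end{lemma}
\begin{proof}
  Let $\mathsf{L}$ be a dg Lie superalgebra whose cohomology vanishes
  in negative degrees. The subalgebra $\tau_{\le0}\mathsf{L}$ maps
  quasi-isomorphically onto $H^0(\mathsf{L})$. As a dg module over this
  subalgebra, $\mathsf{L}$ determines an object of the derived category
  of $H^0(\mathsf{L})$-modules, and quasi-isomorphisms of dg Lie
  superalgebras induce isomorphisms of these objects. If $\mathsf{L}$
  is formal, this object is therefore isomorphic to its cohomology.

  By Lemma~\ref{vanish}, this applies to $\mathsf{L}=\CF[-1]$.
  Restricting to the translations, we find an isomorphism
  $H^*(\CF)\to\CF$ in the derived category of $\D$-modules, which we
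  may take to induce the identity on cohomology. The module $\R[t]$ is
  injective, so $\CF$ is a complex of injective modules. Since $\D$ has
  finite global dimension, every morphism to $\CF$ in the derived
  category is represented by a chain map.
\end{proof}

We show that the couplings to curved metrics admit no such choice of
representatives. Let $T_0^{\mu\nu}$ be the stress tensor of a single
Maxwell field $A$. The next lemma is an algebraic form of the
positivity of its K\"all\'en-Lehmann spectral function in spin two.

\begin{lemma}
  \label{spectral}
  There is a linear map $\lambda$, from quadratic differential
  polynomials in $A$ with constant coefficients to symmetric
  two-tensors with coefficients in $\R[q_1,\dots,q_n]$, such that
  \begin{enumerate}
  \item[1)] $\lambda(\p_\mu f)=q_\mu\lambda(f)$;
  \item[2)] $\lambda(f)=0$ if $f$ vanishes on solutions of Maxwell's
    equations;
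  \item[3)] $\lambda(f)=0$ if $f$ is a Lorentz scalar, or a component
    of a Lorentz vector;
  \item[4)] $\lambda(T_0^{\mu\nu})\ne0$ for some $\mu$ and $\nu$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $q$ be timelike, and let $k$ range over the sphere
  \begin{equation*}
    k\cdot q=0 , \qquad k^2=-\tfrac14q^2 .
  \end{equation*}
  The momenta $p_1=\half q+k$ and $p_2=\half q-k$ are null. Let
  $\varepsilon_1$ and $\varepsilon_2$ be orthogonal to $q$ and $k$. Let
  $f(\varepsilon_1,\varepsilon_2)$ be the value at $t=0$ of the
  polarization of $f$ on the pair of solutions
  $\varepsilon_ie^{p_i\cdot t}$. Let
  $\Theta(\varepsilon_1,\varepsilon_2)$ be the traceless part of the
  restriction of the tensor $T_0(\varepsilon_1,\varepsilon_2)$ to
  $q^\perp$. Define
  \begin{equation*}
    \lambda(f)(q) = (q^2)^4 \operatorname*{Av}_k
    \sum_{\varepsilon_1,\varepsilon_2} f(\varepsilon_1,\varepsilon_2) \,
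    \Theta(\varepsilon_1,\varepsilon_2) ,
  \end{equation*}
  where each $\varepsilon_i$ runs over an orthonormal basis of
  $\{q,k\}^\perp$, and $\operatorname{Av}$ is the average over the
  sphere.

  The projection onto $\{q,k\}^\perp$ equals
  $1-(q\otimes q-4k\otimes k)/q^2$. The two sums over polarizations
  therefore contribute the denominator $(q^2)^2$, as does the
  projection defining $\Theta$. The average of a monomial in $k$ is a
  linear combination of products of the tensors
  $q^2\eta^{\mu\nu}-q^\mu q^\nu$. Hence $\lambda(f)$ is a polynomial
  in $q$.

  Properties 1) and 2) are immediate. The construction is Lorentz
  covariant, and $\lambda(f)(q)$ lies in the traceless symmetric square
  of $q^\perp$. This representation of $\mathrm{SO}(n-1)$ has no scalar
  or vector constituent, which proves 3). Finally, the contraction
  $\lambda(T_0^{\mu\nu})_{\mu\nu}$ equals
  $(q^2)^4\operatorname{Av}\sum|\Theta|^2$. Since $n\ge4$, we may take
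  $\varepsilon_1$ and $\varepsilon_2$ to be orthogonal unit vectors.
  Then $\Theta$ is a non-zero multiple of
  $(p_1\cdot p_2)(\varepsilon_1\otimes\varepsilon_2+
  \varepsilon_2\otimes\varepsilon_1)$, which proves 4).
\end{proof}

Define a linear map $\tilde\lambda$ on the quadratic functionals of
ghost number zero of Maxwell theory, by
\begin{equation*}
  \tilde\lambda \bigl( \tint u(t) f \bigr) = \lambda(f)(-\p/\p t) \, u ,
\end{equation*}
and by zero on the terms containing ghosts and antifields. It is well
defined by 1), and it vanishes on $\s_0$-exact functionals by 2).

\begin{theorem}
  \label{nonformal}
  Assume that $\g\ne0$ and that (H1) holds. The dg Lie superalgebra
  $\CF$ of the flat theory is not formal.
\end{theorem}
\begin{proof}
  Let $\CM$ be the $\D$-module of polynomial symmetric tensors
  $h_{\mu\nu}(t)$, modulo those of the form $\p_{(\mu}v_{\nu)}$. It is
  graded by polynomial degree, and vanishes in degrees less than two.
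  The first variation of $\tint L$ under the change of frame
  $e^a=dt^a+h^a{}_\mu dt^\mu$ is a cocycle
  $\tint h_{\mu\nu}T^{\mu\nu}$. If $h=\p_{(\mu}v_{\nu)}$, general
  covariance shows that this cocycle is $\pm\s\tint\Phi^+X_v$, where
  $X_v$ is the gauge-covariant Lie derivative along $v$. We obtain a
  $\D$-linear map $\CM\to H^0(\CF)$.

  Suppose that $\CF$ is formal. By Lemma~\ref{section}, there is a
  $\D$-linear map from $\CM$ to the cocycles of $\CF$, of the form
  \begin{equation}
    \label{sigma}
    \sigma(h) = \tint h_{\mu\nu}T^{\mu\nu} + \s X(h) , \qquad
    X(h) \in \CF^{-1} .
  \end{equation}

  Fix a unit vector $a\in\g$. Let $\pi$ be the map that sets to zero
  all variables except the components of $C$, $A$, $A^+$ and $C^+$
  along $a$, and then takes the term of order two. Its values are
  quadratic functionals of Maxwell theory. If $Y\in\CF$ has term $Y_1$
  of order one, then
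  \begin{equation}
    \label{pi}
    \pi\s Y = \s_0\pi Y + \pi\s_1Y_1 .
  \end{equation}
  If $Y$ has ghost number zero, $\s_1Y_1$ is a linear combination of
  components of $[C,A]$ and $\rho(C)\phi$, and so is annihilated by
  $\pi$. Hence $\pi\sigma(h)$ is an $\s_0$-cocycle.

  Give $t$, $\p$, $C$, $A$, $A^+$ and $C^+$ the weights $-1$, $1$, $0$,
  $1$, $3$ and $4$. The differential $\s_0$ of Maxwell theory preserves
  weight. For $h$ homogeneous of degree $m$, let $\varphi(h)$ be the
  component of $\pi\sigma(h)$ whose density has weight $4-m$. The map
  $\varphi$ is again $\D$-linear, with values in $\s_0$-cocycles.

  We claim that $\varphi=0$. Let $h$ have degree $m\ge2$, and suppose
  that $\varphi$ vanishes in lower degrees. Then $\varphi(h)$ is
  invariant under translations, so it has a density with constant
  coefficients. This density is quadratic, of ghost number zero, and of
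  weight $4-m\le2$. The only such densities are $c^{\mu\nu}A_\mu A_\nu$,
  with $c$ symmetric, and $\tint c^{\mu\nu}A_\mu A_\nu$ is a cocycle
  only if $c=0$. The claim follows by induction.

  The component of weight four of $\pi T^{\mu\nu}$ is a non-zero
  multiple of $T_0^{\mu\nu}$, since the contributions of the terms
  $L_N$ contain further derivatives. By \eqref{sigma} and \eqref{pi},
  the equation $\varphi(h)=0$ shows that $\tint h_{\mu\nu}T_0^{\mu\nu}$
  is the sum of an $\s_0$-exact functional and a multiple of a weight
  component of $\pi\s_1X(h)_1$. Now $X(h)_1$ has the form
  $\tint u(t)\Phi^+$, where $\Phi$ ranges over $A$ and the matter
  fields. Hence
  \begin{equation*}
    \pi\s_1X(h)_1 = \pm\tint u(t) \, \pi(\s\Phi^+) .
  \end{equation*}
  The weight components of $\pi(\s\Phi^+)$ are Lorentz scalars or
  vectors, and vanish if $\Phi$ is a spinor. By part 3) of
  Lemma~\ref{spectral}, we conclude that
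  \begin{equation*}
    \lambda(T_0^{\mu\nu})(-\p/\p t) \, h_{\mu\nu} =
    \tilde\lambda\bigl( \tint h_{\mu\nu}T_0^{\mu\nu} \bigr) = 0
  \end{equation*}
  for every polynomial symmetric tensor $h$. This contradicts part 4)
  of the same lemma.
\end{proof}

In the gravitational theory, the generators of translations are exact,
by \eqref{covariant}, and this obstruction disappears.

\appendix

\section{Characteristic forms}

Both of the following statements are unaffected by complexification, so
we work in Euclidean signature. Write $T^a$ and $U$ for the copies of
the ghosts $\xi^a$ and $C$ in $\pp^*[-2]$, and $U^a{}_b$ for the
Lorentz component of $U$. The complex
\begin{equation*}
  \mathsf{W} = \bigoplus_N \mathsf{W}_N =
  \bigl( \Lambda[e] \otimes \Sym(\pp^*[-2]) \bigr)^\h
\end{equation*}
has differential $dT^a=\pm U^a{}_be^b$, $dU=0$, $de=0$.

\begin{lemma}
  \label{koszul}
  If $r<n$, then $H^r(\mathsf{W})$ consists of the classes $f(U)$,
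  $f\in I^r$.
\end{lemma}
\begin{proof}
  The invariants of $\g$ split off as a tensor factor with zero
  differential, so we may take $\g=0$. The number of vector indices in
  a monomial is at most its degree. The invariants that change sign
  under reflections therefore have degree at least $n$, and form a
  direct summand.

  By the fundamental theorems of invariant theory \cite{Weyl}, the
  invariants of $\mathrm{O}(n)$ are freely generated, in degrees at
  most $n$, by the traces $\tr U^{2i}$, $i>0$, and the contractions
  \begin{equation*}
    e\,U^{2i}\,T , \qquad e\,U^{2i+1}e , \qquad T\,U^{2i}\,T , \qquad
    e\,U^{2i+1}T , \qquad i\ge0 .
  \end{equation*}
  The differential takes the first of these to a non-zero multiple of
  the second, and the third to a non-zero multiple of the fourth. Only
  the traces contribute to the cohomology.
\end{proof}

\begin{lemma}
  \label{independent}
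  If $f\in I^{\le n}$ is non-zero, then $f(W+F)\ne0$ for some Weyl
  tensor $W$ and some $\g$-valued two-form $F$.
\end{lemma}
\begin{proof}
  By homogeneity and behaviour under reflections, there are two cases
  to consider. Either $f$ is the Pfaffian, or $f=\sum_\alpha
  P_\alpha Q_\alpha$, where the $P_\alpha$ are polynomials in the
  Pontryagin forms of degree $4j$, the $Q_\alpha$ are invariant
  polynomials on $\g$ of form degree $2k$, and $4j+2k\le n$.

  In the second case, we may use any algebraic curvature tensor in
  place of $W$, since the Pontryagin forms depend only on its Weyl part
  \cite{Avez}. Take the curvature of a product of even-dimensional
  complex projective spaces, of total real dimension $4j$, with a flat
  space. Take
  \begin{equation*}
    F = \sum_{i=1}^k x_i \, e^{4j+2i-1}e^{4j+2i} , \qquad x_i\in\g .
  \end{equation*}
  Up to a non-zero factor, the value of $P_\alpha Q_\alpha$ is the
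  corresponding Pontryagin number, times the polarization
  $Q_\alpha(x_1,\dots,x_k)$. The Pontryagin numbers of these products
  are linearly independent \cite[Theorem 16.8]{MS}, so some choice
  gives a non-zero value of $f$.

  For the Pfaffian, take the diagonal curvature tensor with sectional
  curvatures
  \begin{equation*}
    K_{12}=(n-2)(n-3) , \qquad K_{1i}=K_{2i}=-(n-3) , \qquad
    K_{ij}=2 , \qquad i,j>2 .
  \end{equation*}
  Its Ricci tensor vanishes. Its Pfaffian is a non-zero multiple of the
  sum, over the perfect matchings of $\{1,\dots,n\}$, of the products
  of the corresponding $K_{ij}$. Every term of this sum is positive.
\end{proof}

\end{document}
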